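\documentclass{amsart}

\usepackage[margin=3.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\To}{\longrightarrow}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\comp}{\mathrm{comp}}

\title{Single-valued integration by dominated convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

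\begin{document}

\begin{abstract}
Brown and Dupont expressed single-valued periods as convergent integrals of a
logarithmic form against the conjugate of another, and deduced a double copy
formula. We give a short elementary proof of their theorem, in every degree
and for every complex embedding. We pull the two forms back along uniformly
Lipschitz maps which collapse thin neighbourhoods of the divisors. This
preserves their cohomology classes and makes their product compactly
supported, and the formula follows by dominated convergence. The argument
only sees the size of the poles. It applies to all poles of order less than
two, and this bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

On a closed oriented manifold, the Poincar\'e pairing of two cohomology
classes is the integral
\begin{equation}\label{eq:I}
I=\int \nu\wedge\omega
\end{equation}
of closed forms which represent them. Once the forms have poles, $I$ need not
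depend only on their classes, even when it converges. The main theorem of
Brown and Dupont's paper \cite{BD} says that all is well if $\nu$ is
logarithmic along one divisor and $\omega$ is the conjugate of a form which is
logarithmic along another. In this way integrals over the complex points of a
variety are identified with single-valued periods.

The purpose of this note is to prove that theorem using only the basic
properties of singular cohomology, de Rham's theorem for smooth forms, and
dominated convergence.

\subsection{Framework}
We consider triples $(X,A,B)$ of the following kind.

\medskip
\noindent $(\star)$\quad $X$ is a compact complex manifold of dimension $n$,
and $A,B$ are reduced divisors which share no irreducible component and whose
union has normal crossings.
\medskip

The crossings need not be simple. Put $U=X\sm(A\cup B)$. For $Z\subset X$ we
abbreviate the singular cohomology group $H^r(X\sm B,Z\sm B;\QQ)$ to
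$H^r(X\sm B\bmod Z)$, and similarly with $A$ in place of $B$. Cup product
gives a duality pairing
\begin{equation}\label{eq:pairing}
\langle\ ,\ \rangle:\ H^r(X\sm B\bmod A)\otimes H^{2n-r}(X\sm A\bmod B)\To\QQ\ ,
\end{equation}
which is constructed in \S\ref{par:pairing}. We extend it $\CC$-bilinearly.

We write $(\star)_k$ for the same conditions on a smooth projective variety
and two divisors over a field $k$. Each embedding
$\sigma:k\hookrightarrow\CC$ then gives a manifold $X_\sigma(\CC)$ with
divisors satisfying $(\star)$, which we still call $A$ and $B$. Integration
over chains yields the comparison isomorphism $\comp_\sigma$ from algebraic de
Rham cohomology, tensored with $\CC$ along $\sigma$, to singular cohomology
with complex coefficients. We use it to identify the two. Complex conjugation
$\conj:X_{\overline\sigma}(\CC)\to X_\sigma(\CC)$ induces the real Frobenius
$F_\infty$ on singular cohomology, and the \emph{single-valued period map} of
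\cite{BD} is
\[
\s_\sigma=\comp_{\overline\sigma}^{-1}\circ(F_\infty\otimes\mathrm{id})\circ\comp_\sigma\ .
\]
The \emph{single-valued period} of two de Rham classes $x,y$ is
$(2\pi i)^{-n}\langle x,\s_\sigma y\rangle$. The factor $(2\pi i)^{-n}$
accounts for the Tate twist, which we have left out of \eqref{eq:pairing}.
When $\sigma$ is real we omit it from the notation.

\subsection{Duality and formulae}
In its most frequently used form, the theorem of Brown and Dupont reads as
follows. The general form is Theorem \ref{thm:general} below.

\begin{theorem}[{\cite[Theorem 1.4]{BD}}]\label{thm:BD}
Let $(X,A,B)$ satisfy $(\star)_k$ and let $\sigma$ be real. Let $\nu$ and
$\omega$ be global algebraic $n$-forms with logarithmic poles along $B$ and
$A$ respectively. Then their single-valued period is
\[
(2\pi i)^{-n}\langle[\nu],\s[\omega]\rangle
=(2\pi i)^{-n}\int_{X(\CC)}\nu\wedge\overline\omega\ ,
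\]
and the integral converges absolutely.
\end{theorem}

\begin{corollary}[{Double copy formula, \cite[Corollary 1.5]{BD}}]\label{cor:DC}
Let $\gamma$ and $\delta$ run through bases of the homology groups
$H_n(X\sm B\bmod A)$ and $H_n(X\sm A\bmod B)$, with dual bases $\gamma^\vee$
and $\delta^\vee$, and put $\overline\delta=\conj(\delta)$. Then
\[
\int_{X(\CC)}\nu\wedge\overline\omega
=\sum_{\gamma,\delta}\langle\gamma^\vee,\delta^\vee\rangle
\int_\gamma\nu\int_{\overline\delta}\omega\ .
\]
\end{corollary}

We deduce these results from a statement in which neither logarithmic forms
nor conjugation appear. Let $\nu$ be a smooth complex-valued form on
$X\sm B$. We say that $\nu$ \emph{vanishes along $A$} if its pullback to every
local branch of $A\sm B$ is zero. We say that it has \emph{simple poles along
$B$} if, near each point of $B$, its coefficients are $O(1/|f|)$, where $f$ is
a reduced local equation of $B$.

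\begin{theorem}\label{thm:main}
Let $(X,A,B)$ satisfy $(\star)$. Let $\nu$ be a closed smooth $r$-form on
$X\sm B$ which has simple poles along $B$ and vanishes along $A$. Let $\omega$
be a closed smooth $(2n-r)$-form on $X\sm A$ which has simple poles along $A$
and vanishes along $B$. Then $\nu\wedge\omega$ is absolutely integrable and
\[
\langle[\nu],[\omega]\rangle=\int_U\nu\wedge\omega\ .
\]
\end{theorem}

The mechanism of the proof can already be seen on a curve.

\begin{example}
Take $X=\PP^1$, $A=\{0,\infty\}$, $B=\{1,a\}$, and
\[
\nu=d\log\frac{z-a}{z-1}\ ,\qquad\omega=\frac{d\overline z}{\overline z}\ .
\]
This is the example of \cite[\S6.3]{BD}, in which $I=2\pi i\log|a|^2$. Pull
$\nu$ back along a map which crushes the disc $|z|\le\eps/2$ to the origin,
is the identity for $|z|\ge\eps$, and has derivative bounded independently of
$\eps$. The new form has the same relative class as $\nu$, is zero near the
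origin, and is uniformly bounded on $|z|\le\eps$. The area integral of $1/|z|$
over this disc is $2\pi\eps$, so $I$ changes by $O(\eps)$. Treat $\nu$ at
$\infty$, and $\omega$ at $1$ and $a$, in the same way. The integrand now has
compact support in $U$, and its integral is the cup product. Hence
$I=\langle[\nu],[\omega]\rangle+O(\eps)$ for every small $\eps$.
\end{example}

In higher dimension one needs such maps near the crossings as well. They are
obtained by writing down the obvious map in each chart of a finite atlas and
composing the results in any order (Lemma \ref{lem:collapse}). No
compatibility between the charts is required.

\subsection{Earlier work}
The proof in \cite[\S3]{BD} starts from Verdier duality. It compares five
complexes of sheaves by means of local Poincar\'e lemmas, and shows that
integration is a pairing of complexes by applying Stokes' theorem on a real
oriented blow-up. This is done first for one divisor and then for two. Dupont,
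Panzer and Pym \cite[Proposition 8.19]{DPP} gave a second proof of the double
copy formula, by a doubling construction for Kato--Nakayama spaces. It rests
on their de Rham theory for manifolds with log corners, which also handles
divergent integrals. Burgos Gil, Goswami and Pearlstein \cite{BGP} express the
duality as an integral using complexes of slowly increasing and rapidly
decreasing forms. Berghoff and Panzer \cite[Appendix C]{BP} treat the duality
topologically, and refer to \cite{BD} for the integral formula.

In the proof given here we never compute the cohomology of a complex of
singular forms, and we never apply Stokes' theorem to a singular form. There
is consequently no Poincar\'e lemma with poles, no blow-up and no boundary
term. One lemma about smooth maps provides both the pairing and the formula.

The ingredients have precedents. Retractions of a neighbourhood onto a normal
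crossing divisor are classical, see Clemens \cite{Clemens}. Passing to
compactly supported representatives is the standard way to compute twisted
intersection numbers, as in Cho--Matsumoto \cite{CM}; see Hanamura--Yoshida
\cite{HY} for the Hermitian pairing on $\PP^1$. Lipschitz retractions are used
to study forms with growth conditions by Valette \cite{Valette}. Our
contribution is the observation that a uniformly Lipschitz family of
collapsing maps is easy to construct, and reduces the theorem to dominated
convergence.

\subsection{Contents}
The collapsing maps are constructed in \S\ref{sect:collapse}. In
\S\ref{sect:duality} we define the pairing, prove the statements above, and
extend them to poles of higher order. In \S\ref{par:conventions} we check that
our definitions agree with those of \cite{BD}. The rest of
\S\ref{sect:complements}, which is not needed for the formula, shows that it
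accounts for all single-valued periods. The Hodge-theoretic results of
\cite{BD}, such as the de Rham projection, are separate from the formula and
are not discussed.

\section{Collapsing a neighbourhood of a divisor}\label{sect:collapse}

\subsection{Adapted charts}
Let $(X,A,B)$ satisfy $(\star)$. An \emph{adapted chart} is a unit polydisc
$P\subset X$, for holomorphic coordinates defined near its closure in which
\[
A=\{z_1\cdots z_p=0\}\ ,\qquad B=\{z_{p+1}\cdots z_q=0\}\qquad(0\le p\le q\le n)\ .
\]
Such charts cover $X$. Fix a Riemannian metric on $X$. Let $\rho_A$ be the
norm of the canonical section of $\mathcal O_X(A)$ for some smooth Hermitian
metric, and define $\rho_B$ likewise. On an adapted chart, up to factors
bounded above and below, the metric is Euclidean, $\rho_A=|z_1\cdots z_p|$ and
$\rho_B=|z_{p+1}\cdots z_q|$. In particular $\nu$ has simple poles along $B$
if and only if $\rho_B|\nu|$ is bounded.

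\subsection{The collapsing maps}

\begin{lemma}\label{lem:collapse}
There exist a constant $C$ and, for every sufficiently small $\eps>0$, a
smooth map $\phi_\eps:X\to X$ with the following properties.
\begin{enumerate}[(i)]
\item It is smoothly homotopic to the identity through maps which send $A$
into $A$ and $X\sm B$ into $X\sm B$.
\item It is the identity on $\{\rho_A>C\eps\}$.
\item It satisfies $|d\phi_\eps|\le C$, \ $\rho_B\circ\phi_\eps\ge\rho_B/C$ \
and \ $\rho_A\circ\phi_\eps\le C\rho_A$.
\item It sends an open neighbourhood of $A$ into $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth function $\beta:\CC\to[0,1]$ which is supported in the open unit
disc and equals $1$ near $0$. Given an adapted chart $P$ and a compactly
supported smooth function $\chi:P\to[0,1]$, define $g:P\to P$ by
\begin{equation}\label{eq:g}
g(z)_j=\begin{cases}
\bigl(1-\chi(z)\,\beta(z_j/\eps)\bigr)\,z_j&\text{if } j\le p\ ,\\
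z_j&\text{if } j>p\ .
\end{cases}
\end{equation}
It extends by the identity to a smooth map $X\to X$, which moves points by a
distance $O(\eps)$.

The map $g$ satisfies (i)--(iii). For (i), replace $\chi$ by $t\chi$ with
$0\le t\le1$. For (ii), note that $g(z)=z$ unless $|z_j|<\eps$ for some
$j\le p$. For (iii), put $\theta(w)=w\beta(w)$. The function
$z_j\beta(z_j/\eps)=\eps\,\theta(z_j/\eps)$ and its first derivatives are
bounded uniformly in $\eps\le1$, and hence so is $dg$. The other two
inequalities hold because $g$ preserves $|z_{p+1}\cdots z_q|$ and does not
increase $|z_1\cdots z_p|$.

It also satisfies a local form of (iv). Let $V$ be the interior of
$\{\chi=1\}$. If $y\in A\cap V$, then $y_j=0$ for some $j\le p$, and
$g(z)_j=0$ for all $z$ near $y$. So $g$ sends a neighbourhood of $y$ into $A$.

Now choose finitely many pairs $(P_\ell,\chi_\ell)$ for which the sets
$V_1,\dots,V_m$ cover $X$, and put
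\[
\phi_\eps=g_m\circ\cdots\circ g_1\ .
\]
Properties (i)--(iii) pass to this composite after enlarging $C$. To prove
(iv), let $x_0\in A$ and put $x_\ell=g_\ell(x_{\ell-1})$. These points lie in
$A$, within a distance $O(\eps)$ of $x_0$. Once $\eps$ is small compared with
a Lebesgue number of the cover, they all lie in a single $V_\ell$. For this
index, $g_\ell$ sends a neighbourhood of $x_{\ell-1}$ into $A$. By continuity
$g_\ell\circ\cdots\circ g_1$ sends a neighbourhood of $x_0$ into $A$, and the
remaining factors send $A$ into $A$.
\end{proof}

We write $\psi_\eps$ for the maps obtained by exchanging the roles of $A$ and
$B$.

\section{Duality and differential forms}\label{sect:duality}

\subsection{The duality pairing}\label{par:pairing}
The letters $N$ and $M$ will denote open neighbourhoods in $X$ of $A$ and $B$
respectively.

\begin{lemma}\label{lem:taut}
Restriction is an isomorphism
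\[
\varinjlim_N H^r(X\sm B\bmod N)\overset{\sim}{\To}H^r(X\sm B\bmod A)\ .
\]
\end{lemma}

\begin{proof}
Fix one of the maps $\phi_\eps$. By (i) and (iv), $\phi_\eps^*$ is a map in
the opposite direction. Let $h$ be the homotopy in (i). It is a homotopy of
self-maps of the pair $(X\sm B,A\sm B)$. Since $[0,1]$ is compact, every $N$
contains a neighbourhood $N'$ of $A$ with $h([0,1]\times N')\subset N$, so $h$
is also a homotopy of maps $(X\sm B,N'\sm B)\to(X\sm B,N\sm B)$. Thus both
composites are the identity.
\end{proof}

Excision gives $H^r(X\sm B\bmod N)=H^r(U,U\cap N)$. By the lemma, classes
$x\in H^r(X\sm B\bmod A)$ and $y\in H^{2n-r}(X\sm A\bmod B)$ therefore have
lifts
\[
\widetilde x\in H^r(U,U\cap N)\ ,\qquad\widetilde y\in H^{2n-r}(U,U\cap M)\ ,
\]
which are unique up to shrinking $N$ and $M$. The set $K=X\sm(N\cup M)$ is a
compact subset of $U$.

\begin{definition}\label{def:pairing}
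The number $\langle x,y\rangle$ is the value of
$\widetilde x\smile\widetilde y\in H^{2n}(U,U\sm K)$ on the fundamental class
of $U$ along $K$. It is unchanged by shrinking $N$ and $M$.
\end{definition}

\subsection{The class of a form}\label{par:class}
Let $\nu$ be a smooth form on $X\sm B$ which vanishes along $A$. If $f$ is a
smooth map from a manifold or a simplex to $X\sm B$, then
\begin{equation}\label{eq:zero}
f^*\nu=0\qquad\text{whenever the image of $f$ lies in $A$.}
\end{equation}
Indeed, the source is locally the union of finitely many closed sets, namely
the preimages of the branches of $A$. The form $f^*\nu$ is zero on their
interiors, and the union of these interiors is dense.

If $\nu$ is closed, integration over smooth simplices is therefore a relative
cocycle. This defines $[\nu]\in H^r(X\sm B\bmod A)\otimes\CC$. (Smooth
simplices do compute this group. They compute $H^r(X\sm B\bmod N)$ because $N$
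is open, and the proof of Lemma \ref{lem:taut} applies to them unchanged.)

We use de Rham's theorem on the manifold $U$ in its multiplicative form: the
wedge product of closed forms represents the cup product of their classes,
also in cohomology with supports \cite[III.3]{BredonSheaf}. If closed forms
$\nu$ and $\omega$ are identically zero on $N\sm B$ and $M\sm A$ respectively,
then they themselves represent lifts of their classes, and so
\begin{equation}\label{eq:compact}
\langle[\nu],[\omega]\rangle=\int_U\nu\wedge\omega\ .
\end{equation}
Here the integrand is smooth and has compact support.

\subsection{Forms with simple poles}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\nu_\eps=\phi_\eps^*\nu$ and $\omega_\eps=\psi_\eps^*\omega$. By (i),
$\nu_\eps$ is a closed smooth form on $X\sm B$, and
$[\nu_\eps]=\phi_\eps^*[\nu]=[\nu]$. By (iv) and \eqref{eq:zero}, it is
identically zero on $N\sm B$ for some $N$. The same holds for $\omega_\eps$
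with $A$ and $B$ exchanged. Hence \eqref{eq:compact} gives
\begin{equation}\label{eq:eps}
\langle[\nu],[\omega]\rangle=\int_U\nu_\eps\wedge\omega_\eps
\end{equation}
for all small $\eps$. By (ii), at any given point of $U$ the integrand equals
$\nu\wedge\omega$ as soon as $\eps$ is small enough. By (iii),
\[
|\nu_\eps|\le C^r\,|\nu|\circ\phi_\eps=O(1/\rho_B)\ ,
\qquad\text{and likewise}\qquad|\omega_\eps|=O(1/\rho_A)\ ,
\]
uniformly in $\eps$. The integrand is thus dominated by a fixed multiple of
$1/(\rho_A\rho_B)$. On an adapted chart this function is comparable to
$1/|z_1\cdots z_q|$, which is integrable because $1/|z|$ is integrable on the
unit disc. Finitely many adapted charts cover $X$. Let $\eps\to0$ in
\eqref{eq:eps} and apply the dominated convergence theorem.
\end{proof}

\subsection{The single-valued period map}
The general theorem of \cite{BD} concerns closed global sections of the sheaf
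$\A_X^\bullet(\log A\cup B)(-A)$, and of its counterpart with $A$ and $B$
exchanged. By definition, a section of the former is locally a sum of terms
\[
z_1\cdots z_p\;\alpha\wedge\bigwedge_{j\in J}\frac{dz_j}{z_j}\ ,
\qquad J\subset\{1,\dots,q\}\ ,\quad\alpha\text{ smooth.}
\]
Such a term becomes smooth when multiplied by $z_{p+1}\cdots z_q$, so it has
simple poles along $B$. For each $j\le p$ it contains a factor $z_j$ or
$dz_j$, so it vanishes along $A$. After multiplication by $(2\pi i)^{-n}$, the
next statement therefore contains
\cite[Theorems 3.16 and 3.17, Remark 3.19]{BD}.

\begin{theorem}\label{thm:general}
Let $(X,A,B)$ satisfy $(\star)_k$ and let $\sigma:k\hookrightarrow\CC$ be any
embedding. Let $\nu$ be a closed smooth $r$-form on
$X_{\overline\sigma}(\CC)\sm B$ which has simple poles along $B$ and vanishes
along $A$. Let $\omega$ be a closed smooth $(2n-r)$-form on
$X_\sigma(\CC)\sm A$ which has simple poles along $A$ and vanishes along $B$.
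Then
\[
\langle[\nu],\s_\sigma[\omega]\rangle
=\int_{X_{\overline\sigma}(\CC)}\nu\wedge\conj^*\omega
=(-1)^n\int_{X_\sigma(\CC)}(\conj^{-1})^*\nu\wedge\omega\ ,
\]
and both integrals converge absolutely. In particular, if
$\nu\in\Gamma(X,\Omega^n_{X/k}(\log B))$ and
$\omega\in\Gamma(X,\Omega^n_{X/k}(\log A))$, then
\[
\langle[\nu],\s_\sigma[\omega]\rangle
=\int_{X_{\overline\sigma}(\CC)}\nu_{\overline\sigma}\wedge\overline{\omega_{\overline\sigma}}
=(-1)^n\int_{X_\sigma(\CC)}\overline{\nu_\sigma}\wedge\omega_\sigma\ ,
\]
where the subscripts denote the induced forms on complex points.
\end{theorem}

\begin{proof}
In suitable adapted charts $\conj$ is the map $z\mapsto\overline z$. So
$\conj^*\omega$ again has simple poles along $A$ and vanishes along $B$. Its
integral over a chain $\delta$ is the integral of $\omega$ over
$\conj(\delta)$, which means that $[\conj^*\omega]=\s_\sigma[\omega]$. The
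first equality is now Theorem \ref{thm:main}. The second is a change of
variables, since $\conj$ multiplies the orientation by $(-1)^n$.

Algebraic logarithmic $n$-forms have simple poles. Being holomorphic of top
degree, they are closed and vanish along every divisor on which they have no
pole. Since they are defined over $k$, they satisfy
$\conj^*\omega_\sigma=\overline{\omega_{\overline\sigma}}$ and
$(\conj^{-1})^*\nu_{\overline\sigma}=\overline{\nu_\sigma}$. This gives the
last assertion.
\end{proof}

Theorem \ref{thm:BD} is the case $\sigma=\overline\sigma$ of the last
assertion.

\subsection{Double copy formula}

\begin{proof}[Proof of Corollary \ref{cor:DC}]
In the given bases we have
\[
[\nu]=\sum_\gamma\Bigl(\int_\gamma\nu\Bigr)\gamma^\vee\ ,\qquad
\s[\omega]=[\conj^*\omega]=\sum_\delta\Bigl(\int_{\overline\delta}\omega\Bigr)\delta^\vee\ .
\]
Substitute these expressions into Theorem \ref{thm:BD}.
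\end{proof}

\subsection{Poles of higher order}
A higher pole in one form may be offset by a zero in the other. The case $s=1$
of the next proposition contains \cite[Proposition 3.21]{BD}.

\begin{proposition}\label{prop:higher}
Let $a,b\ge0$ and $0\le s<2$ be real numbers. Theorems \ref{thm:main} and
\ref{thm:general} remain true if the hypothesis of simple poles is replaced by
\[
|\nu|=O\bigl(\rho_A^{\,a}\,\rho_B^{-b-s}\bigr)\ ,\qquad
|\omega|=O\bigl(\rho_B^{\,b}\,\rho_A^{-a-s}\bigr)\ .
\]
\end{proposition}

\begin{proof}
By (iii), $\nu_\eps$ and $\omega_\eps$ satisfy the same bounds uniformly in
$\eps$. The integrand of \eqref{eq:eps} is then dominated by a multiple of
$(\rho_A\rho_B)^{-s}$, which is integrable for $s<2$. The rest of the argument
is unchanged.
\end{proof}

\begin{example}
The conclusion fails for $s=2$, even when the integral converges absolutely.
Take $X=\PP^1$, $A=\{0\}$, $B=\varnothing$, $\omega=d(1/z)$ and
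$\nu=d(\chi z)$, where $\chi$ is a compactly supported smooth function on
$\CC$ equal to $1$ near $0$. Then $[\omega]=0$. On the other hand
$\nu\wedge\omega=d(\chi z\,\omega)$ is zero near $0$, and for small $\eps$
\[
\int_U\nu\wedge\omega=-\oint_{|z|=\eps}z\,\omega=2\pi i\ .
\]
\end{example}

\section{Complements}\label{sect:complements}

\subsection{Comparison with Verdier duality}\label{par:conventions}
Brown and Dupont define the pairing by means of sheaves. Let $\mathcal F$ be
obtained from $\QQ_U$ by extending by zero to $X\sm B$ and then taking the
derived direct image to $X$, so that
$\mathbb H^r(X,\mathcal F)=H^r(X\sm B\bmod A)$. Define $\mathcal G$ by
exchanging $A$ and $B$. With shifts and twists omitted, and signs normalised
as in \cite[\S3.2]{BD}, their pairing is induced by a morphism
$\mathcal F\otimes\mathcal G\to\QQ_X$ in the derived category which restricts
to multiplication on $U$, followed by evaluation on $[X]$.

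Any such morphism induces the pairing of Definition \ref{def:pairing}. Indeed,
restriction to $U$ identifies cohomology with supports as follows:
\[
\mathbb H^r_{X\sm N}(X,\mathcal F)=H^r(U,U\cap N)\ ,\qquad
\mathbb H^{2n-r}_{X\sm M}(X,\mathcal G)=H^{2n-r}(U,U\cap M)\ .
\]
Forgetting supports sends $\widetilde x$ to $x$ and $\widetilde y$ to $y$. The
product of $\widetilde x$ and $\widetilde y$ lies in $H^{2n}_K(X)$, which
equals $H^{2n}_K(U)$ by excision. It can therefore be computed on $U$, where
it is the cup product.

The classes of forms agree too. In \cite[\S3.4]{BD}, the class of a
logarithmic form $\nu$ is that of a closed form $\nu-d\alpha$ on $X\sm B$
which is zero near $A\sm B$, where $\alpha$ vanishes along $A$. This form has
the same integrals over relative cycles as $\nu$, so its class is the one
defined in \S\ref{par:class}.

\subsection{Non-degeneracy}
The two remaining facts are known, see
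\cite[Theorem 3.1, Proposition 3.12]{BD}. Together they show that Theorem
\ref{thm:general} computes every matrix coefficient of $\s_\sigma$. Each
follows from Lemma \ref{lem:taut} and a textbook theorem.

\begin{proposition}
The pairing \eqref{eq:pairing} is non-degenerate.
\end{proposition}

\begin{proof}
For compact sets $T\subset S\subset X$, Poincar\'e--Lefschetz duality
\cite[VI.8.3]{BredonTop} states that cap product with the orientation class is
an isomorphism
\[
\varinjlim H^{2n-r}(W,W')\overset{\sim}{\To}H_r(X\sm T,X\sm S)\ ,
\]
where the limit is over pairs of open sets $(W,W')\supset(S,T)$.

Let $y\in H^{2n-r}(X\sm A\bmod B)$ be non-zero. It is non-zero on some
relative cycle. Let $S\subset X\sm A$ be the support of this cycle, and put
$T=S\cap B$ and $N=X\sm S$. A lift of $y$ to $H^{2n-r}(X\sm A,M\sm A)$ defines
an element of the limit, which is non-zero because its restriction to $(S,T)$
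is. Its image is a non-zero element of $H_r(X\sm T,N)$, and this group equals
$H_r(U,U\cap N)$ by excision. Some $\widetilde x\in H^r(U,U\cap N)$ takes a
non-zero value on it. By the adjunction between cup and cap products, this
value is $\pm\langle x,y\rangle$, where $x$ is the restriction of
$\widetilde x$. The argument for the other variable is symmetric.
\end{proof}

\subsection{Logarithmic representatives}

\begin{proposition}
Every class in $H^r(X\sm B\bmod A)\otimes\CC$ is represented by a closed
global section of $\A^r_X(\log A\cup B)(-A)$.
\end{proposition}

\begin{proof}
Let $j:X\sm B\to X$ be the inclusion. The inclusion of
$\Omega_X^\bullet(\log B)$ into the complex $j_*\A^\bullet_{X\sm B}$ of smooth
forms is a quasi-isomorphism \cite[Proposition 8.18]{Voisin}. By the Dolbeault
resolutions of the vector bundles $\Omega_X^p(\log B)$, so is the inclusion
$\A_X^\bullet(\log B)\subset j_*\A^\bullet_{X\sm B}$ of smooth logarithmic
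forms. These are bounded complexes of fine sheaves, so we still have a
quasi-isomorphism after taking sections with compact support in $X\sm A$. On
the right we obtain the forms on $X\sm B$ which are zero on some $N\sm B$. By
de Rham's theorem and Lemma \ref{lem:taut}, they compute
$H^\bullet(X\sm B\bmod A)\otimes\CC$. On the left we obtain the sections of
$\A_X^\bullet(\log B)$ which are zero near $A$, and these belong to
$\A_X^\bullet(\log A\cup B)(-A)$.
\end{proof}

\begin{thebibliography}{BGP24}

\bibitem[BD21]{BD}
F.~Brown and C.~Dupont.
\newblock Single-valued integration and double copy.
\newblock {\em J. Reine Angew. Math.}, 775:145--196, 2021.
\newblock Numbering as in arXiv:1810.07682.

\bibitem[BGP24]{BGP}
J.~I. Burgos~Gil, S.~Goswami, and G.~Pearlstein.
\newblock Height pairing on higher cycles and mixed Hodge structures II.
\newblock arXiv:2410.17167, 2024.

\bibitem[BP22]{BP}
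M.~Berghoff and E.~Panzer.
\newblock Hierarchies in relative Picard--Lefschetz theory.
\newblock arXiv:2212.06661, 2022.

\bibitem[Bre93]{BredonTop}
G.~E. Bredon.
\newblock {\em Topology and geometry}, volume 139 of {\em Graduate Texts in
Mathematics}.
\newblock Springer, 1993.

\bibitem[Bre97]{BredonSheaf}
G.~E. Bredon.
\newblock {\em Sheaf theory}, volume 170 of {\em Graduate Texts in
Mathematics}.
\newblock Springer, second edition, 1997.

\bibitem[Cle77]{Clemens}
C.~H. Clemens.
\newblock Degeneration of K\"ahler manifolds.
\newblock {\em Duke Math. J.}, 44:215--290, 1977.

\bibitem[CM95]{CM}
K.~Cho and K.~Matsumoto.
\newblock Intersection theory for twisted cohomologies and twisted Riemann's
period relations I.
\newblock {\em Nagoya Math. J.}, 139:67--86, 1995.

\bibitem[DPP26]{DPP}
C.~Dupont, E.~Panzer, and B.~Pym.
\newblock Regularized integrals and manifolds with log corners.
\newblock {\em J. \'Ec. polytech. Math.}, 13:687--757, 2026.
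\newblock Numbering as in arXiv:2312.17720.

\bibitem[HY99]{HY}
M.~Hanamura and M.~Yoshida.
\newblock Hodge structure on twisted cohomologies and twisted Riemann
inequalities I.
\newblock {\em Nagoya Math. J.}, 154:123--139, 1999.

\bibitem[Val12]{Valette}
G.~Valette.
\newblock $L^\infty$ cohomology is intersection cohomology.
\newblock {\em Adv. Math.}, 231:1818--1842, 2012.

\bibitem[Voi07]{Voisin}
C.~Voisin.
\newblock {\em Hodge theory and complex algebraic geometry I}, volume~76 of
{\em Cambridge Studies in Advanced Mathematics}.
\newblock Cambridge University Press, 2007.

\end{thebibliography}

\end{document}
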